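\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\eg}{eg}

\begin{document}

\title[Rigidity of partially triangulated surfaces]{The generic minimal rigidity of partially triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 52C25, 05C10, 05B35.\\
Key words and phrases: rigidity, torus, Klein bottle, Euler genus, flexible circuit}

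\begin{abstract}
Generic minimal rigidity in $\bR^3$ is characterised for all graphs which embed in the torus, the Klein bottle or the surface with three crosscaps, with no restriction on their holes. Apart from the Maxwell count the only obstructions are double and triple bananas, and this fails on every surface of larger Euler genus. The proof determines the least Euler genus of a flexible rigidity circuit with prescribed connectivity and number of degrees of freedom.
\end{abstract}

\maketitle

\section{Introduction}

Place the vertices of a finite simple graph generically in $\bR^3$ and regard its edges as bars. The graph is called \emph{$3$-rigid} when this framework has only trivial infinitesimal motions, and \emph{minimally $3$-rigid} when moreover no edge can be spared. A minimally $3$-rigid graph on $n\geq 3$ vertices is \emph{$(3,6)$-tight}: it has $3n-6$ edges, and any $n'\geq 3$ of its vertices span at most $3n'-6$ edges. For planar graphs the converse holds by Gluck's theorem \cite{glu}, and Kastis and Power \cite{KP} proved it for graphs in the projective plane.

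Triangulations of all closed surfaces are $3$-rigid, by a theorem of Fogelsanger \cite{fog}, but beyond the sphere they have too many edges to be minimally so. Cruickshank, Kitson and Power \cite{CKP} showed that a triangulated torus with a single hole is minimally $3$-rigid exactly when it is $(3,6)$-tight. They also showed that two holes suffice to destroy this equivalence. Here we allow any number of holes and identify all the obstructions which then appear. We also find exactly the surfaces on which obstructions of this kind are the only ones.

Call a graph \emph{overbraced} if it has $n\geq 5$ vertices and $3n-5$ edges. A \emph{$2$-sum} of two disjoint graphs is formed by identifying an edge of one with an edge of the other and then deleting that edge. For $r\geq 2$, an \emph{$r$-fold banana} is a graph built from $r$ overbraced graphs by $r-1$ such operations. The familiar double banana comes from two copies of $K_5$. The \emph{Euler genus} of a closed surface is $2$ minus its Euler characteristic, so it is $2$ for the torus and for the Klein bottle. Our main result is the following.

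\begin{thm}\label{t:main}
Let $G$ be a graph with at least three vertices which embeds in a closed surface of Euler genus $g\leq 3$. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is minimally $3$-rigid.
\item $G$ is $(3,6)$-tight and has no subgraph which is an $r$-fold banana with $2\leq r\leq g$.
\end{enumerate}
In contrast, every closed surface of Euler genus at least $4$ carries a $(3,6)$-tight graph which is not $3$-rigid and contains no $r$-fold banana for any $r$.
\end{thm}

Thus a $(3,6)$-tight graph in the torus or the Klein bottle is flexible precisely when it has two $(3,6)$-tight subgraphs whose intersection is a pair of nonadjacent vertices.

We deduce Theorem \ref{t:main} from a result which holds in every genus. A graph is \emph{$\R_3$-connected} if it has at least two edges and no isolated vertex, and any two of its edges lie in a common circuit of the generic $3$-dimensional rigidity matroid. Circuits themselves are the basic examples. For a connected graph $G$ let $\eg(G)$ be the least Euler genus of a surface in which $G$ embeds.

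\begin{thm}\label{t:genus}
Let $G$ be an $\R_3$-connected graph with $k\geq 1$ degrees of freedom.
\begin{enumerate}[(i)]
\item In all cases $\eg(G)\geq k+1$.
\item If $G$ is $3$-connected then $\eg(G)\geq k+3$.
\item If $G$ is $4$-connected then $\eg(G)\geq k+5$.
\end{enumerate}
For every $k\geq 1$, each of the three bounds is attained by a circuit.
\end{thm}

There are no further cases, since such a graph is never $5$-connected. The proof has three other consequences. On an arbitrary surface of Euler genus $g\geq 2$, minimal $3$-rigidity is decided by edge counts on at most $2g-2$ vertex sets at a time (Corollary \ref{c:all}). A conjecture of Dewar, Grasegger, Kastis, Nixon and Servatius \cite{DGKNS}, on flexible circuits which are two edges away from planarity, is true (Corollary \ref{c:apex}). Finally, $(3,6)$-tightness characterises minimal $3$-rigidity for graphs with a single hole exactly on the surfaces of Euler genus at most $2$ (Corollary \ref{c:onehole}).

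The proofs in \cite{CKP} and \cite{KP} construct the graphs in question from $K_3$ by vertex splitting. This is impossible for general toroidal graphs, as we show in Section \ref{ss:split}. We start instead from the rank formula of Clinch, Jackson and Tanigawa \cite{CJT2} for the $C_2^1$-cofactor matroid. It applies to the rigidity matroid by \cite{CJT1} and the proof of Graver's maximality conjecture in the recent preprint \cite{max}, on which our results therefore depend. That formula describes the rank of any graph by a cover with rigid clusters, but the number of clusters is unbounded. Our task is to control these covers by the topology of the surface.

Section 2 decomposes an $\R_3$-connected graph into redundantly rigid bodies joined at hinges. Section 3 uses Fogelsanger's theorem to order the bodies so that each has at most two hinges with its predecessors. The key lemma, in Section 4, turns such an ordering into a lower bound for the Euler genus. One configuration, a wheel of bodies, needs a finer count of faces, given in Section 5. The lower bounds and the characterisation are proved in Section 6. Section 7 contains the examples which show that they are sharp, together with the single hole case.

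\section{Bodies and hinges}

Graphs are finite and simple, a generic placement of the vertices is fixed throughout, and ``rigid'' means $3$-rigid. Each pair of vertices determines a row of the rigidity matrix. For a set $F$ of pairs, $r(F)$ is the rank of these rows and $S(F)$ is the space of \emph{stresses}, that is, of linear dependences among them. Stresses are extended by zero to other pairs. The closure $\cl(G)$ consists of the pairs of vertices of $G$ whose rows are spanned by those of $E(G)$. The number of degrees of freedom is $\dof(G)=3|V(G)|-6-r(G)$.

An edge which lies in no circuit is a \emph{coloop}. The remaining edges of a graph are partitioned by its maximal $\R_3$-connected subgraphs, the \emph{$\R_3$-components}. The row spaces of the $\R_3$-components and of the coloops are linearly independent.

We use the following standard facts; see \cite{GSS}. Graphs on at most four vertices are independent. A rigid graph on at least four vertices is $3$-connected. The union of two rigid graphs with at least three common vertices is rigid. Independence is preserved by \emph{$0$-extension}, which adds a vertex of degree $3$, and by \emph{$1$-extension}, which deletes an edge and adds a vertex joined to its two ends and to two other vertices.

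\begin{definition}
A \emph{body} is a rigid graph on at least five vertices which has no coloop.
\end{definition}

If $P$ is a body then $P-e$ is rigid, and hence $3$-connected, for each edge $e$. So $P$ is $4$-edge-connected. Also $|E(P)|\geq 3|V(P)|-5$, and so $P$ is not planar.

A \emph{thin family} $\X$ is a family of vertex sets, each of size at least $5$, any two of which share at most two vertices. Write $K(X)$ for the set of pairs in $X$, and put
\[
V(\X)=\bigcup_{X\in\X}X,\qquad K(\X)=\bigcup_{X\in\X}K(X).
\]
We also regard $K(\X)$ as a graph on $V(\X)$. A \emph{hinge} is a pair $h$ which lies in $d(h)\geq 2$ members. Put
\[
\eta(\X)=\sum_{h\text{ a hinge}}(d(h)-1),\qquad
\val(\X)=\sum_{X\in\X}(3|X|-6)-\eta(\X).
\]
The family is \emph{hinge-connected} if any two members are linked by a sequence of members in which consecutive terms share two vertices.

\begin{definition}
A thin family $\X$ is \emph{admissible} if
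\begin{enumerate}
\item[(A1)] the addition map $\bigoplus_{X\in\X}S(K(X))\to S(K(\X))$ is bijective, and
\item[(A2)] there is no hinge-connected subfamily $\Y$ with $|\Y|\geq 2$ for which $K(\Y)$ is rigid.
\end{enumerate}
\end{definition}

The domain of the addition map has dimension $|K(\X)|-\val(\X)$. So if this map is injective then $r(K(\X))\leq\val(\X)$, with equality exactly when (A1) holds.

The \emph{clusters} of a graph $G$ are the vertex sets of the maximal cliques of $\cl(G)$ with at least five vertices. The next result is \cite[Theorem 6.3]{CJT2}, which is stated there for the $C_2^1$-cofactor matroid. That matroid is the unique maximal abstract $3$-rigidity matroid by \cite{CJT1}, and so is the generic rigidity matroid by \cite{max}. Thus the two coincide.

\begin{thm}\label{t:rank}
The clusters of a graph $G$ form a thin family $\X$, which can be ordered so that each member has at most four vertices in the union of its predecessors. Moreover
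\[
r(G)=|\cl(G)\setminus K(\X)|+\val(\X).
\]
\end{thm}

\begin{lemma}\label{l:clusters}
The family $\X$ of clusters of an $\R_3$-connected graph $G$ is admissible, and $K(\X)=\cl(G)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_X\omega_X=0$ with $\omega_X\in S(K(X))$. In the ordering of Theorem \ref{t:rank}, the last nonzero term would be a stress supported on at most four vertices. So there is no such term, and the addition map is injective. With $E_0=\cl(G)\setminus K(\X)$ we obtain
\[
r(G)\leq |E_0|+r(K(\X))\leq |E_0|+\val(\X)=r(G).
\]
Hence (A1) holds and each pair in $E_0$ is a coloop of $\cl(G)$. Since $\cl(G)$ has no coloop, $E_0$ is empty. If $K(\Y)$ is rigid for a subfamily $\Y$, then $V(\Y)$ is a clique of $\cl(G)$. The maximality of clusters now gives (A2).
\end{proof}

If $G$ is also flexible then it has at least two clusters, and the last one is attached to the others at no more than four vertices. This is why Theorem \ref{t:genus} has no $5$-connected case.

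A cluster may be held rigid by its hinges without supporting a body. We remove this defect by refining the family.

\begin{lemma}\label{l:bodies}
Let $G$ be $\R_3$-connected. There is a hinge-connected admissible family $\X$ with
\begin{equation}\label{e:cover}
E(G)\subseteq K(\X)\subseteq\cl(G)
\end{equation}
such that, for each $X\in\X$, the graph $P_X$ obtained from $G[X]$ by adding the hinges in $X$ is a body. In particular $V(\X)=V(G)$ and $r(G)=\val(\X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:clusters} some admissible family satisfies \eqref{e:cover}. Choose one with as few sets of size $|V(G)|$ as possible, then with as few of size $|V(G)|-1$, and so on. For a stress $\omega$ of $K(\X)$ write $\omega=\sum_X\omega_X$ as in (A1). Note that $\omega_X$ agrees with $\omega$ on each pair in $X$ which is not a hinge.

If $\X$ were not hinge-connected, it would split into nonempty subfamilies $\Y,\Z$ with $K(\Y)\cap K(\Z)=\emptyset$. By (A1), each circuit in $K(\X)$ would lie in one of these two parts. Then $E(G)$ would lie in one part, and by \eqref{e:cover} so would all of $K(\X)$. Thus $\X$ is hinge-connected.

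Fix $X\in\X$ and let $e$ be a pair in $X$ which is not a hinge. Whether or not $e\in E(G)$, there is a stress $\omega$ of $G+e$ with $\omega(e)\neq 0$. Then $\omega_X$ is a stress of $P_X+e$ which is nonzero on $e$. It follows that $P_X$ is rigid and that each of its coloops is a hinge.

Suppose that $P_X$ has a coloop. Let $C_1,\dots,C_t$, with $t\geq 0$, be its $\R_3$-components and let $\Z_i$ be the family of clusters of $C_i$. By the independence of the row spaces, the sets $K(\Z_i)=\cl(C_i)$ are disjoint and contain no coloop of $P_X$. For the same reason, and by Lemma \ref{l:clusters},
\begin{equation}\label{e:refine}
S\Big(E(P_X)\cup\bigcup_i K(\Z_i)\Big)=\bigoplus_i\bigoplus_{Z\in\Z_i}S(K(Z)).
\end{equation}
Form $\X'$ by replacing $X$ with the members of all the $\Z_i$. These new members are proper subsets of $X$, and $\X'$ is thin. It satisfies \eqref{e:cover}, because the coloops of $P_X$ lie in other members of $\X$.

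We check that $\X'$ is admissible. If $\omega$ is a stress of $K(\X')$, then $\omega_X$ is supported on the hinges in $X$ and the sets $K(\Z_i)$. So (A1) for $\X'$ follows from (A1) for $\X$ and \eqref{e:refine}. Now let $\Y\subseteq\X'$ violate (A2). It must contain a new member. If all its members are new then, being hinge-connected, it lies in one $\Z_i$, contrary to Lemma \ref{l:clusters}. Otherwise, replacing its new members by $X$ gives a subfamily of $\X$ which violates (A2).

Thus $\X'$ is admissible, contrary to the choice of $\X$. Hence $P_X$ is a body.
\end{proof}

\section{Hinge sequences}

We now show that a hinge-connected admissible family can be built up one member at a time, using one or two hinges at each step. Orderings of covers with a bounded number of hinges at each step were used by Jackson and Jord\'an \cite{JJ} to obtain upper bounds on the rank.

A \emph{minimal $2$-cycle} is a nonempty set of triangles in which each edge lies in an even number of triangles, and which has no nonempty proper subset with this property. Fogelsanger's theorem \cite{fog} states that the graph of a minimal $2$-cycle is rigid; see also \cite{CrJT}.

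\begin{lemma}\label{l:fewhinges}
If $\X$ is hinge-connected and admissible, with $m\geq 2$ members, then $2\eta(\X)\leq 3m-4$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the simplicial complex of all subsets of members of $\X$, and take homology over $\bZ_2$. Each simplex of dimension at least $2$ lies in a unique member. Hence $H_i(\Delta)=0$ for $i\geq 3$.

Let $Z$ be a minimal $2$-cycle in $\Delta$, and let $\Y$ consist of the members which contain a triangle of $Z$. By minimality the triangles of $Z$ are connected through shared edges, so $\Y$ is hinge-connected. Each member of $\Y$ shares at least three vertices with the rigid graph of $Z$, so $K(\Y)$ is rigid. By (A2), $Z$ lies in a single simplex and is therefore a boundary. Every $2$-cycle is a sum of minimal ones, and so $H_2(\Delta)=0$.

Since $\Delta$ is connected, its Euler characteristic is at most $1$. Put $s=\sum_X|X|-|V(\X)|$ and $\eta=\eta(\X)$. Summing over the $m$ maximal simplexes overcounts the vertices by $s$ and the edges by $\eta$. Hence $m-s+\eta\leq 1$. By (A1) and (A2),
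\[
1\leq\dof(K(\X))=6(m-1)-3s+\eta\leq 3(m-1)-2\eta. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:subfamily}
Let $\X$ be admissible and let $\Y\subseteq\X$. Suppose that the set $K(\Y)\cap K(\X\setminus\Y)$ has at most two elements, or is contained in $K(Y)$ for some $Y\in\Y$. Then $\Y$ is admissible.
\end{lemma}

\begin{proof}
Only the surjectivity in (A1) needs proof. Write a stress $\omega$ of $K(\Y)$ as $\sum_{X\in\X}\omega_X$. The stress
\[
\sum_{X\notin\Y}\omega_X=\omega-\sum_{X\in\Y}\omega_X
\]
is supported on $K(\Y)\cap K(\X\setminus\Y)$. It is therefore zero in the first case and belongs to $S(K(Y))$ in the second.
\end{proof}

\begin{definition}\label{d:sequence}
Let $X_1,\dots,X_m$ be an ordering of a thin family. For $i\geq 2$ let $a_i$ be the number of vertices of $X_i$ which lie in an earlier member, and let $j_i$ be the number of pairs in $X_i$ which lie in an earlier member. The ordering is a \emph{hinge sequence} if $j_i\in\{1,2\}$ for all $i\geq 2$.
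\end{definition}

\begin{lemma}\label{l:order}
Every hinge-connected admissible family can be ordered as a hinge sequence.
\end{lemma}

\begin{proof}
Let $|\X|\geq 2$. It is enough to find a member $X$ containing at most two hinges such that $\X\setminus\{X\}$ is hinge-connected. This subfamily is then admissible by Lemma \ref{l:subfamily}, so we may order it by induction and put $X$ last.

Let $I$ be the bipartite incidence graph of members and hinges. It is connected. If some member has degree $1$ in $I$ we take it as $X$. Otherwise $I$ has minimum degree at least $2$, and so has a $2$-connected block $I_0$ containing at most one cut node of $I$. Let $\Y$ be the family of members in $I_0$. It is hinge-connected, and its hinges are exactly the hinges in $I_0$.

Suppose that a pair $h$ lies in $Y\in\Y$ and in a member outside $\Y$. If $h$ is in $I_0$ then $h$ is the cut node, and otherwise $Y$ is. So all such pairs lie in one member of $\Y$, and $\Y$ is admissible by Lemma \ref{l:subfamily}. Since $d\leq 2(d-1)$ for $d\geq 2$, Lemma \ref{l:fewhinges} gives
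\[
\sum_{Y\in\Y}\deg_{I_0}(Y)=\sum_{h\in I_0}\deg_{I_0}(h)\leq 2\eta(\Y)\leq 3|\Y|-4.
\]
Thus at least four members have degree $2$ in $I_0$. Any one of them which is not a cut node of $I$ will serve as $X$.
\end{proof}

To a hinge sequence we attach the two numbers
\begin{equation}\label{e:ksigma}
k=\sum_{i=2}^m(6-3a_i+j_i),\qquad \sigma=\sum_{i=2}^m(2a_i-j_i-3).
\end{equation}
Since $\eta(\X)=\sum j_i$ we have $k=3|V(\X)|-6-\val(\X)$. So $k=\dof(G)$ in the situation of Lemma \ref{l:bodies}. Since $a_i\geq j_i+1$, each term of $\sigma$ is nonnegative, and it vanishes only when $(a_i,j_i)=(2,1)$.

\section{The Euler genus of an assembly of bodies}

In this section we remove the bodies of a hinge sequence one at a time and keep track of the genus. Edges may be lost in the process and the graph may become disconnected, so it is convenient to work with
\[
\chi(G)=2c(G)-\eg(G).
\]
Here $c(G)$ is the number of components and $\eg(G)$ is the sum of their Euler genera. Deleting or contracting an edge does not decrease $\chi$, and deleting a component decreases it by at most $2$.

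\begin{lemma}\label{l:richter}
Let $G=G_1\cup G_2$, where $V(G_1)\cap V(G_2)=\{u,v\}$ and $uv\notin E(G)$. Then
\[
\chi(G)\leq\max\{\chi(G_1+uv)+\chi(G_2+uv)-2,\ \chi(G_1)+\chi(G_2)-4\}.
\]
\end{lemma}

\begin{proof}
For connected $G_1$ and $G_2$, Richter \cite{ric} proved that
\[
\eg(G)=\min\{\eg(G_1+uv)+\eg(G_2+uv),\ \eg(G_1)+\eg(G_2)+2\}.
\]
If both graphs contain a path from $u$ to $v$, apply this to the components containing these paths. Otherwise $G$ arises from the disjoint union of $G_1$ and $G_2$ by twice identifying vertices in different components. Euler genus is additive over blocks \cite{MT}, so each identification lowers $\chi$ by $2$.
\end{proof}

\begin{definition}
Let $X_1,\dots,X_m$ be a thin family, and for each $i$ let $P_i$ be a body with vertex set $X_i$ which has every hinge in $X_i$ as an edge. The \emph{assembly} of these bodies is the graph obtained from $P_1\cup\dots\cup P_m$ by deleting all the hinges.
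\end{definition}

Our key lemma allows for a set of missing edges, and this is what makes the induction work.

\begin{lemma}\label{l:key}
Let $B$ be an assembly of bodies on a hinge sequence, and let $k,\sigma$ be as in \eqref{e:ksigma}. Then for every $M\subseteq E(B)$,
\[
\chi(B-M)\leq 1-k-\sigma+|M|.
\]
\end{lemma}

\begin{proof}
Note that $1-k-\sigma=1+\sum_{i=2}^m(a_i-3)$. We use induction on $m$.

Let $m=1$, so that $B$ is a body. As $B$ is not planar, $\chi(B)\leq 1$. If $M\neq\emptyset$ and $B-M$ is connected then $\chi(B-M)\leq 2\leq 1+|M|$. If $B-M$ has $c\geq 2$ components then $4$-edge-connectivity gives $\chi(B-M)\leq 2c\leq |M|$.

Now let $m\geq 2$. Let $A$ be the set of $a=a_m$ vertices which $X_m$ shares with earlier members, and let $J$ be the set of hinges in $X_m$, so that $|J|\leq 2$. Let $B'$ be the assembly of $P_1,\dots,P_{m-1}$ and put $b=1+\sum_{i=2}^{m-1}(a_i-3)$. Write $M_2=M\cap E(P_m)$ and $M_1=M\setminus M_2$. Then $B-M=H\cup Q$, where
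\[
H=B'-J-M_1,\qquad Q=P_m-J-M_2,\qquad V(H)\cap V(Q)=A.
\]
For $U\subseteq J$, the graph $H+(J\setminus U)$ has $B'-U-M_1$ as a spanning subgraph. So by induction
\begin{equation}\label{e:induction}
\chi(H+(J\setminus U))\leq b+|M_1|+|U|.
\end{equation}
We must show that $\chi(H\cup Q)\leq b+a-3+|M|$.

Suppose that $a=2$, so that $J=\{uv\}$. By \eqref{e:induction} and the case $m=1$,
\begin{align*}
\chi(H+uv)&\leq b+|M_1|, & \chi(Q+uv)&\leq 1+|M_2|,\\
\chi(H)&\leq b+|M_1|+1, & \chi(Q)&\leq 2+|M_2|.
\end{align*}
Both terms in Lemma \ref{l:richter} are at most $b-1+|M|$, as required.

Suppose that $a\geq 3$, and let $c$ be the number of components of $Q$ which miss $A$. If $c\geq 1$ then these components and the rest of $X_m$ partition $X_m$ into $c+1$ sets, and each edge of $P_m$ between different sets lies in $M_2$. By $4$-edge-connectivity, $|M_2|\geq 2c+2$. In all cases, therefore,
\begin{equation}\label{e:credit}
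2c\leq |M_2|-\min\{|M_2|,2\}.
\end{equation}
Delete these $c$ components. We claim that by contracting the other vertices of $X_m\setminus A$ into $A$ along edges of $Q$, and deleting surplus edges, we can obtain $H+(J\setminus U)$ for some $U\subseteq J$ with
\begin{equation}\label{e:lost}
|U|\leq a-3+\min\{|M_2|,2\}.
\end{equation}
If the right hand side is at least $2$ we take $U=J$. Two cases remain.

If $a=3$ and $|M_2|\leq 1$ then $P_m-M_2$ is $3$-connected. So $Q-A$ has a component adjacent to all three vertices of $A$. The pairs in $J$ have a common vertex, and contracting this component into that vertex creates all of them. Take $U=\emptyset$.

If $a=4$ and $M_2=\emptyset$, choose $uv\in J$. Since $P_m-uv$ is $3$-connected it has a path from $u$ to $v$ avoiding the other two vertices of $A$. This path lies in $Q$ and contracts to the edge $uv$. Take $U=J\setminus\{uv\}$.

The claim gives $\chi(H\cup Q)\leq\chi(H+(J\setminus U))+2c$. The required bound now follows from \eqref{e:induction}, \eqref{e:credit} and \eqref{e:lost}.
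\end{proof}

Let $G$ be $\R_3$-connected. By a \emph{hinge sequence for $G$} we mean the family of Lemma \ref{l:bodies}, ordered by Lemma \ref{l:order}. The assembly of the bodies $P_X$ is a spanning subgraph of $G$, so we have the following.

\begin{cor}\label{c:key}
Let $G$ be $\R_3$-connected with $k$ degrees of freedom, and let $\sigma$ be given by a hinge sequence for $G$. Then $\chi(G-M)\leq 1-k-\sigma+|M|$ for all $M\subseteq E(G)$. In particular $\eg(G)\geq k+1+\sigma$.
\end{cor}

\section{Wheels of bodies}

A thin family $X_1,\dots,X_m$, with $m\geq 3$ and indices taken modulo $m$, is a \emph{wheel} if there are distinct vertices $v,u_1,\dots,u_m$ such that $X_{i-1}\cap X_i=\{v,u_i\}$ for all $i$, and nonconsecutive members meet only in $v$. A wheel has $k=m-3$ and $\sigma=1$, so the key lemma gives Euler genus at least $m-1$. We need to improve this by one.

We view a cellular embedding as a ribbon graph, with a disc for each vertex, a band for each edge and a boundary walk for each face. Suppose that the graph has minimum degree at least $2$ and is a union of edge-disjoint subgraphs $G_i$. A \emph{switch} is a corner of a face whose two edges belong to different subgraphs. A face is \emph{mixed} if it has a switch and \emph{pure} otherwise. The switches cut the boundary of a mixed face into at least two \emph{segments}, each of which is a walk in one $G_i$.

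No boundary walk turns back along an edge, so faces and closed segments have length at least $3$. If $x$ is a vertex with edges in several subgraphs, and the edges of $G_i$ form $s$ intervals in the cyclic order at $x$, then the segments of $G_i$ have exactly $2s$ ends at $x$.

\begin{lemma}\label{l:wheel}
If $B$ is an assembly of bodies on a wheel with $m\geq 4$ members, then $\eg(B)\geq m$.
\end{lemma}

\begin{proof}
The graph $B$ is the edge-disjoint union of the graphs $G_i=P_i-\{vu_i,vu_{i+1}\}$. Each $G_i$ is connected and has minimum degree at least $2$. It has $n_i$ vertices and $e_i\geq 3n_i-7$ edges. Take a cellular embedding of $B$ of Euler genus $g=\eg(B)$.

Call a segment of $G_i$ a \emph{rim segment} if it joins $u_i$ to $u_{i+1}$, a \emph{spoke} if it joins $v$ to one of these vertices, and a \emph{loop} if it is closed. Suppose that $G_i$ has $r_i$ rim segments, of total length $\lambda_i$, and $t_i$ other segments, of which $\ell_i$ are loops. There is a positive even number of ends at each of $v,u_i,u_{i+1}$. Also, at most two rim segments have length $1$. Hence
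\begin{equation}\label{e:basic}
\begin{gathered}
t_i+r_i\geq 3,\qquad t_i\equiv\ell_i\pmod 2,\qquad t_i+2\ell_i\geq 2,\\
\lambda_i\geq\max\{r_i,\,2r_i-2\}.
\end{gathered}
\end{equation}

Let $f_i$ be the number of pure faces in $G_i$ and put
\[
w_i=e_i-f_i-n_i+2,\qquad y_i=w_i-1-\tfrac12t_i\in\tfrac12\bZ.
\]
Spokes have length at least $2$, so $2e_i\geq 3f_i+2t_i+\ell_i+\lambda_i$. With $e_i\geq 3n_i-7$ this gives $3w_i\geq 2t_i+\ell_i+\lambda_i-1$, that is,
\begin{equation}\label{e:y}
6y_i\geq t_i+2\ell_i+2\lambda_i-8.
\end{equation}

Call a mixed face a \emph{rim face} if it has only rim segments, and let $\rho$ be the number of these faces. Consecutive rim segments of a face travel in the same direction around the wheel, since they lie in different subgraphs. Hence $r_i\geq\rho$ for all $i$.

Any other mixed face has at least two segments which are not rim segments. Indeed, if there were only one then neither of its ends could be $v$. It would be a loop at some $u_i$, say in $G_i$. The rest of the boundary would then leave $u_i$ through $G_{i-1}$ and return through $G_i$, so that its last corner would not be a switch.

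The number $F$ of mixed faces therefore satisfies $F\leq\rho+\frac12\sum t_i$. As $B$ has $\sum n_i-2m+1$ vertices, Euler's formula gives
\begin{equation}\label{e:euler}
g=1+\sum_i w_i-F\ \geq\ m+1-\rho+\sum_i y_i.
\end{equation}

\emph{Case 1: some $y_i$ is negative.} By \eqref{e:basic} and \eqref{e:y} we have $6y_i\geq -5+2\ell_i+\lambda_i$. So $y_i=-\frac12$, and $t_i$ and $\ell_i$ are odd. It follows that $\ell_i=1$, $\lambda_i=0$, $t_i=3$ and $w_i=2$. The three segments have six ends, so the edges of $G_i$ form a single interval at each of $v,u_i,u_{i+1}$. The two spokes use both ends at $v$. Hence the loop is at one of $u_i,u_{i+1}$, and both spokes end at the other, which we call $u$.

Delete from the ribbon graph the edges of $G_i$ and its $n_i-3$ unshared vertices. Attach a band $vu$ along the vacated intervals at $v$ and $u$, twisted if necessary so that its sides join the same switches as the two spokes did. The pure faces of $G_i$ disappear. All other faces survive, with the spokes replaced by the sides of the band and the loop omitted. So the Euler characteristic increases by $-(n_i-3)+(e_i-1)-f_i=w_i=2$.

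The new graph is the assembly of the other $m-1$ bodies with one edge deleted. In their cyclic order these bodies form a hinge sequence with $k=m-2$ and $\sigma=0$. Lemma \ref{l:key} gives $(2-g)+2\leq 1-(m-2)+1$, and so $g\geq m$.

\emph{Case 2: all $y_i\geq 0$ and $\rho\neq 2$.} By \eqref{e:euler} it suffices to show that $\sum y_i\geq\rho-1$. This is clear for $\rho\leq 1$. By \eqref{e:basic} and \eqref{e:y} we have $6y_i\geq 4\rho-10$. If $\rho=3$ then each $y_i\geq\frac12$, and so $\sum y_i\geq 2$. If $\rho\geq 4$ then $\sum y_i\geq(8\rho-20)/3\geq\rho-1$.

\emph{Case 3: all $y_i\geq 0$ and $\rho=2$.} Suppose that $g<m$. Then equality holds in \eqref{e:euler} and every $y_i$ is zero. Thus $t_i$ and $\ell_i$ are even and $t_i+2\ell_i+2\lambda_i\leq 8$, where $t_i\geq 2$ and $\lambda_i\geq r_i\geq 2$. It follows that $\ell_i=0$, $r_i=2$ and $t_i\in\{2,4\}$, and that $\lambda_i=2$ when $t_i=4$.

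The two rim faces therefore use all the rim segments. By the equality in \eqref{e:euler}, each other mixed face consists of exactly two spokes. These join $v$ to the same vertex $u_i$, one in $G_{i-1}$ and one in $G_i$.

Call $u_i$ \emph{bare} if no spoke ends there. If two vertices were bare, they would divide the graphs $G_i$ into two groups with no switch between the groups at $v$. This is impossible, since every $G_i$ has edges at $v$. So at most one vertex is bare. If $t_i=2$ then by parity both spokes of $G_i$ end at the same one of $u_i,u_{i+1}$, and the other is bare. Since $m\geq 4$, there is consequently an index $i$ with $t_{i-1}=t_i=4$.

The rim segments of $G_{i-1}$ and $G_i$ are then the sides of the edges $u_{i-1}u_i$ and $u_iu_{i+1}$. Following the two rim faces, we see that these edges are adjacent on both sides in the cyclic order at $u_i$. So $u_i$ has degree $2$ in $B$, whereas it has degree at least $2$ in each of $G_{i-1}$ and $G_i$. This contradiction completes the proof.
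\end{proof}

\section{Flexible circuits and minimal rigidity}

\subsection{The lower bounds}
We need the two paths theorem of Seymour \cite{sey} and Thomassen \cite{tho} in the following form. Let $s_1,t_1,s_2,t_2$ be distinct vertices of a graph $H$, and suppose that every nonempty set $W$ of other vertices has at least four neighbours outside $W$. Then either $H$ has disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$, or $H$ can be drawn in a disc with $s_1,s_2,t_1,t_2$ on the boundary in this order. In the second case $H+s_1t_1$ is planar.

\begin{proof}[Proof of the inequalities in Theorem \ref{t:genus}]
Let $X_1,\dots,X_m$ be a hinge sequence for $G$. Since $k\geq 1$ we have $m\geq 2$. Part (i) follows from Corollary \ref{c:key}.

Let $G$ be $\kappa$-connected, where $\kappa\in\{3,4\}$. By the same corollary we may assume that $\sigma\leq 2\kappa-5$. For a member $X$ let $A(X)$ be the set of its vertices which lie in other members. Then $|A(X)|\geq\kappa$, since otherwise $A(X)$ would be a vertex cut of size less than $\kappa$. In particular $a_m\geq\kappa$, so the last term of $\sigma$ is at least $2\kappa-5$. We conclude that
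\[
(a_m,j_m)=(\kappa,2),\qquad (a_i,j_i)=(2,1)\quad\text{for }1<i<m.
\]

For $1<i<m$ join $X_i$ to an earlier member containing the two vertices which it shares with its predecessors. This gives a tree $T$ on $X_1,\dots,X_{m-1}$ in which the nodes containing any given vertex form a subtree. By thinness the two hinges in $X_m$ lie in different nodes, so $T$ has at least two leaves. A leaf shares exactly two vertices with the other nodes of $T$, and we say that it \emph{owns} its remaining vertices. Each leaf owns at least $\kappa-2$ vertices of $A(X_m)$.

Let $\kappa=3$, and let $vu$ and $vu'$ be the hinges in $X_m$. No leaf owns $v$. So $T$ is a path $Y_1,\dots,Y_{m-1}$ whose ends own $u$ and $u'$. Both ends contain $v$, and hence so does every node. Write $Y_{i-1}\cap Y_i=\{v,u_i\}$. For an inner node we have $A(Y_i)=\{v,u_i,u_{i+1}\}$, so $u_i\neq u_{i+1}$. By the subtree property, $Y_1,\dots,Y_{m-1},X_m$ is a wheel. By \eqref{e:ksigma}, $m=k+3\geq 4$, and Lemma \ref{l:wheel} gives (ii).

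Let $\kappa=4$. Again $T$ is a path. Each of its ends owns two vertices of $A(X_m)$, and these two pairs are the hinges in $X_m$. So the members are arranged in a cycle. For each member $X$ the set $A(X)$ is the union of the hinges shared with its two neighbours, and these hinges are disjoint because $|A(X)|\geq 4$. By \eqref{e:ksigma}, $m=k+6$.

We claim that some $G[X]$ contains two disjoint paths, one joining the ends of each hinge in $X$. If a hinge is an edge of $G$, choose $X$ containing it. This edge is one path, and the other runs through a component of $G[X]-A(X)$, which is adjacent to all of $A(X)$ by $4$-connectivity. Suppose that no hinge is an edge of $G$. Since
\[
|E(G)|>r(G)=\sum_X(3|X|-7),
\]
some $G[X]$ has at least $3|X|-6$ edges. Adding a hinge to it gives a nonplanar graph. The two paths theorem applies because $G$ is $4$-connected, and it provides the paths.

Contracting the two paths to edges shows that the assembly of the other $m-1$ bodies is a minor of $G$. These bodies form a hinge sequence in which all the steps are of type $(2,1)$. By Lemma \ref{l:key}, $\eg(G)\geq m-1=k+5$.
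\end{proof}

\subsection{The characterisation}
The next lemma is well known; see for example \cite{GGJN}. We include the short argument.

\begin{lemma}\label{l:twosum}
A $2$-sum of circuits is a circuit, and a $2$-sum of dependent graphs is dependent. Conversely, a circuit $C$ which is not $3$-connected is a $2$-sum of two smaller circuits $C_1,C_2$. These are minors of $C$, and
\[
\dof(C)=\dof(C_1)+\dof(C_2)+1.
\]
\end{lemma}

\begin{proof}
Let $G_1,G_2$ be graphs which share exactly the vertices $u,v$ and do not contain $uv$. A stress of $G_1\cup G_2+uv$, restricted to $G_i$, leaves unbalanced forces only at $u$ and $v$. Their resultant and moment are zero, so they are opposite and act along the line $uv$. Hence the restriction extends to a stress of $G_i+uv$. In particular the stresses of $G_1\cup G_2$ correspond to pairs of stresses of $G_1+uv$ and $G_2+uv$ with opposite values on $uv$. The first sentence follows.

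If $C$ is not $3$-connected, write $C-uv=G_1\cup G_2$ in this way, with at least three vertices on each side. Each $C_i=G_i+uv$ has a stress which is nonzero on all of $G_i$, while $G_i$ is independent. So $C_i$ is a circuit and $uv\notin E(C)$. A cut edge carries no stress, so each $G_i$ contains a path from $u$ to $v$, and both $C_i$ are minors of $C$. The formula follows by counting, since a circuit has $\dof=3|V|-5-|E|$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{t:main}]
Overbraced graphs are dependent, and hence so are $r$-fold bananas. Thus (i) implies (ii).

Conversely, suppose that $G$ is $(3,6)$-tight but not minimally rigid. Then it contains a circuit $C$. By repeated use of Lemma \ref{l:twosum}, $C$ is built by $2$-sums from $r\geq 1$ circuits which are $3$-connected minors of $G$. These have Euler genus at most $3$. By Theorem \ref{t:genus}(ii) they are rigid, and so overbraced. Since $G$ is $(3,6)$-tight we have $r\geq 2$. Finally $\dof(C)=r-1$, so $r\leq g$ by Theorem \ref{t:genus}(i).
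\end{proof}

On an arbitrary surface the obstructions are more varied, but they still involve a bounded number of sets.

\begin{cor}\label{c:all}
Let $G=(V,E)$, with $|V|\geq 3$, embed in a closed surface of Euler genus $g\geq 2$. Then $G$ is minimally $3$-rigid if and only if $|E|=3|V|-6$ and
\[
|E\cap K(\X)|\leq\val(\X)
\]
for every hinge sequence $\X$ of at most $2g-2$ subsets of $V$.
\end{cor}

\begin{proof}
Any two pairs are independent. So by submodularity, adding $K(X_i)$ to the earlier members of a hinge sequence raises the rank by at most $3|X_i|-6-j_i$. Hence $r(K(\X))\leq\val(\X)$, and the conditions are necessary.

If $G$ contains a circuit $C$, then a hinge sequence for $C$ has value $|E(C)|-1$ and violates the inequality. If its length $m$ is at least $2$ then $k\geq 1$ by (A2). Using $a_i\geq j_i+1$ and Corollary \ref{c:key}, we find that
\[
m-1=k+\sum_{i=2}^m(3a_i-j_i-5)\leq k+2\sigma\leq 2(g-1)-k\leq 2g-3.\qedhere
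\]
\end{proof}

We do not claim that $2g-2$ is best possible when $g\geq 3$. The next corollary proves both parts of the conjecture in \cite[Section 3.1]{DGKNS}.

\begin{cor}\label{c:apex}
A flexible circuit which becomes planar on deleting two edges is a $2$-sum of two rigid circuits. In particular it is $(3,6)$-tight.
\end{cor}

\begin{proof}
Corollary \ref{c:key}, with $M$ the two edges, gives $2\leq 3-k-\sigma$. So $k=1$ and $\sigma=0$, whence $m=2$ and the circuit is not $3$-connected. By Lemma \ref{l:twosum} its two summands are rigid. The circuit has $3|V|-6$ edges and its proper subgraphs are independent, so it is $(3,6)$-tight.
\end{proof}

\section{Extremal graphs and graphs with a single hole}

\subsection{Sharpness}
We now complete the proofs of Theorems \ref{t:main} and \ref{t:genus}. A graph built by $2$-sums from $k+1$ copies of $K_5$ is a circuit with $k$ degrees of freedom. It embeds in the connected sum of $k+1$ projective planes, and so attains the first bound of Theorem \ref{t:genus}.

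For the other bounds we arrange $m$ copies of $K_5$ in a cycle, with consecutive copies sharing an edge. Such cycles are a standard source of flexible circuits; see \cite{tay} and \cite{CSS}. Let $B$ be the assembly, which has $8m$ edges, and let $h$ be a hinge. The stresses of the copies of $K_5$ can be scaled to cancel on the other $m-1$ hinges. Their sum is a stress of $B+h$ which is nonzero on every edge of $B$. So if $B$ is independent then $B+h$ is a circuit of rank $8m$.

\emph{Wheels.} Let $m=k+3$ and $X_i=\{v,u_i,u_{i+1},x_i,y_i\}$. Start from the cycle $u_1\cdots u_m$ with $v$ joined to every vertex. This graph is planar and hence independent. For each $i$, add $y_i$ by a $0$-extension and then add $x_i$ by a $1$-extension which deletes $vu_i$. The result is $B$. Hence $W_m=B+vu_1$ is a circuit on $3m+1$ vertices with $m-3=k$ degrees of freedom.

The graph $W_m-v$ is $2$-connected, and if two vertices other than $v$ are deleted from $W_m$ then every remaining vertex is within distance $2$ of $v$. So $W_m$ is $3$-connected. Now $K_5$ embeds in the projective plane with a triangular face. Inserting a copy in each face $vu_iu_{i+1}$ of the starting graph embeds $W_m$ in the surface with $m=k+3$ crosscaps.

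\emph{Rings.} Let $m=k+6$ and $X_i=\{u_i,w_i,u_{i+1},w_{i+1},c_i\}$. Start from the union of the $m$ tetrahedra $u_iw_iu_{i+1}w_{i+1}$, which has $2m$ vertices and $5m$ edges. Modulo trivial motions, its infinitesimal motions correspond to the linear relations among the Pl\"ucker vectors of the $m$ generic lines $u_iw_i$. These vectors span $\bR^6$. So there are $m-6$ degrees of freedom, and the graph is independent. Adding each $c_i$ by a $1$-extension which deletes $u_iw_i$ gives $B$. Hence $B+u_2w_2$ is a circuit on $3m$ vertices with $m-6=k$ degrees of freedom. It is $4$-connected, since deleting three vertices removes at most one pair $\{u_i,w_i\}$ entirely and leaves each remaining $c_i$ with a neighbour.

To embed $B$, take as faces the $4m$ triangles at the vertices $c_i$, the cycles $u_1\cdots u_m$ and $w_1\cdots w_m$, and the zigzag cycles $\cdots u_iw_{i+1}u_{i+2}\cdots$. There is one zigzag if $m$ is odd and there are two if $m$ is even. In the even case, replace the cycle $u_1\cdots u_m$ and the zigzag through $u_1$ by their concatenation at $u_1$, both being traversed with increasing indices. Each edge is then used twice and the corners at each vertex form a single cycle. So we have a surface with $4m+3$ faces and Euler genus $m-1=k+5$. One face contains both $u_2$ and $w_2$, and the last edge can be drawn there. This completes the proof of Theorem \ref{t:genus}.

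\emph{The threshold in Theorem \ref{t:main}.} The flexible circuit $W_4$ has $13$ vertices and $33$ edges, and its proper subgraphs are independent. So it is $(3,6)$-tight. It contains no $r$-fold banana, since these are dependent and not $3$-connected. We have seen that it embeds in the surface with four crosscaps.

It also embeds in the double torus. Indeed, the graphs
\[
K(\{X_4,X_1\})-\{vu_2,vu_4\}\quad\text{and}\quad K(\{X_2,X_3\})-\{vu_2,vu_4\}
\]
are planar, since each consists of two copies of $K_5$ minus an edge, glued along an edge. Draw them on the sphere with only $v$ in common, and use two handles to identify the copies of $u_2$ and of $u_4$. Thus $W_4$ embeds in every closed surface of Euler genus at least $4$, and the proof of Theorem \ref{t:main} is complete.

\subsection{Graphs with a single hole}
By a \emph{hole} of a cellular embedding we mean a face of length at least $4$. Its boundary may repeat vertices and edges. The cases $g\leq 1$ of the next result are due to Gluck \cite{glu} and to Kastis and Power \cite{KP}, and the case of the torus is due to Cruickshank, Kitson and Power \cite{CKP}.

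\begin{cor}\label{c:onehole}
Let $\Sigma$ be a closed surface of Euler genus $g$ and let $h\geq 1$. The $(3,6)$-tight graphs which embed cellularly in $\Sigma$ with at most $h$ holes are all minimally $3$-rigid if and only if $g\leq 1$ or $(g,h)=(2,1)$.
\end{cor}

\begin{proof}
For $g\leq 1$ apply Theorem \ref{t:main}. Let $g=2$, and suppose that $G$ is $(3,6)$-tight and flexible with at most one hole. By the proof of Theorem \ref{t:main}, it contains a $2$-sum $C=G_1\cup G_2$ of rigid circuits $G_1+uv$ and $G_2+uv$. Here $G_i$ has $n_i$ vertices and $3n_i-6$ edges, and $|E(C)|=3|V(C)|-6$. Since $\eg(C)=2$, the embedding of $C$ in $\Sigma$ is cellular \cite{MT}.

In the language of Section 5, each $G_i$ has at least two segments, and each segment has length at least $2$. So the number $f_i$ of pure faces in $G_i$ satisfies $3f_i+4\leq 6n_i-12$, and hence $f_i\leq 2n_i-6$. If $F$ is the number of mixed faces then
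\[
0=(n_1+n_2-2)-(3n_1+3n_2-12)+f_1+f_2+F\leq F-2.
\]
Thus some mixed face of $C$ contains no hole of $G$. It has length $L\geq 4$ and is triangulated by $G$. If it has $s$ interior vertices then it has $3s+L-3>3s$ interior edges. Adding these to $C$ contradicts the $(3,6)$-tightness of $G$.

It remains to give flexible $(3,6)$-tight graphs in the other cases. An example on the torus with two holes appears in \cite[Section 3.2]{CKP}. For the Klein bottle, embed $K_5$ in the projective plane with five triangles and a pentagon, and form the $2$-sum of two copies along an edge $uv$ of the pentagon. There are two holes, both incident with $u$. Reverse one of the two intervals of edges between the holes at $u$, and twist these edges. This merges the holes and gives an example with one hole on the surface with three crosscaps.

In either example with two holes, join a new vertex to the ends of an edge of one hole, and through a new handle to a third vertex on the other hole. This gives examples with one hole on both surfaces of Euler genus $4$. Finally, given an example with one hole, join a new vertex to three consecutive vertices of the hole and reverse the cyclic order at the new vertex. This merges its three faces and adds a handle. These operations are $0$-extensions, so they preserve $(3,6)$-tightness and dependence, and they reach every remaining surface.
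\end{proof}

\subsection{Vertex splitting}\label{ss:split}
The main theorem of \cite{CKP} has a third equivalent condition, namely constructibility from $K_3$ by vertex splitting. This cannot be added to Theorem \ref{t:main}, even for the torus.

Let $G$ be the complete bipartite graph on $\{x_1,\dots,x_4\}$ and $\{y_1,\dots,y_4\}$, together with the edges $x_1x_2$ and $x_3x_4$. It arises from the complete graph on the $x_i$ by four $1$-extensions, so it is minimally $3$-rigid. The eight cycles $x_iy_jx_{i+1}y_{j+1}$ with $i+j$ even, where indices are taken modulo $4$, quadrangulate the torus. The two extra edges can be drawn in different faces, so $G$ is toroidal. A vertex splitting move always creates an edge lying in exactly two triangles. However, every edge of $G$ lies in either one triangle or four, and so $G$ is not the result of any such move.

\end{document}
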